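\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}[1]{\mathcal{M}^{#1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Sharp well-posedness on modulation spaces]{Sharp regularity thresholds for nonlinear dispersive equations on modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to the endpoint, the regularity $s$ for which the NLW and NLKG equations with an odd power nonlinearity are analytically locally well-posed in $\M{p,q}_s(\R^d)$, for every dimension, every power and all $1\le p,q\le\infty$. We do the same for the NLS equation when $p\le2$, and in a large part of the range $q\ge2$, where the threshold turns out to depend on $p$.
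\end{abstract}

\maketitle

\section{Introduction and statement of results}

For Cauchy data in Sobolev spaces, the regularity needed to solve a semilinear dispersive equation by iteration is classical \cite{CW,LS}. Feichtinger's modulation spaces \cite{Fe} contain data that are rougher or decay more slowly, and the linear propagators are bounded on all of them \cite{BGOR}. In this note we look for the corresponding thresholds on this scale. We consider the nonlinear Schr\"odinger, wave and Klein--Gordon equations
\begin{align*}
(NLS)&\quad i\partial_tu+\Delta u+\lambda|u|^{2k}u=0,&&u(0)=u_0,\\
(NLW)&\quad \partial_t^2u-\Delta u+\lambda|u|^{2k}u=0,&&(u,\partial_tu)(0)=(u_0,u_1),\\
(NLKG)&\quad \partial_t^2u+(I-\Delta)u+\lambda|u|^{2k}u=0,&&(u,\partial_tu)(0)=(u_0,u_1),
\end{align*}
where $u$ is complex valued on $\R\times\R^d$, $k\ge1$ is an integer and $\lambda\in\R\setminus\{0\}$.

Fix $0\le\psi\in C_c^\infty((-1,1)^d)$ with $\sum_{n\in\Z^d}\psi(\cdot-n)=1$, and let $\Box_n$ be the Fourier multiplier with symbol $\psi(\cdot-n)$. For $1\le p,q\le\infty$ and $s\in\R$, the modulation space $\M{p,q}_s$ is defined by the norm
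$$\|f\|_{\M{p,q}_s}=\big\|\jb n^s\|\Box_nf\|_{L^p}\big\|_{\ell^q(\Z^d)},\qquad \jb n=(1+|n|^2)^{1/2}.$$
Throughout we write
$$m=2k+1,\qquad \theta=1/q'=1-1/q.$$

B\'enyi and Okoudjou \cite{BO}, extending work of Wang, Zhao and Guo \cite{WZG}, proved that the three equations are locally well-posed in $\M{p,1}_s$ for $s\ge0$. Their proof uses the algebra property, which also holds for $s>d/q'$; see \cite{CHKP}. For the wave equation, Cordero and Nicola \cite{CN} used the derivative gained in Duhamel's formula to reach $s=0$, $q'>2kd$ in dimensions $d\ge2$. More is known for the cubic NLS on the line. There the case $s=0$ was treated by Guo \cite{Gu} for $p=2\le q<\infty$, by Schippa \cite{Sc} for $(p,q)=(4,2)$, and by Klaus \cite{Kl} for $1/q>|1-2/p|$; for the global problem see \cite{Kl2}. In the negative direction, Huang, Fan and Chen \cite{HFC} identified $s-d/q'$ as the scaling index, and Bhimani and Carles \cite{BC} proved norm inflation at negative regularity.

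Our goal is to replace the condition $q=1$, $s\ge0$ of \cite{BO} by the optimal one. Let $E=\M{p,q}_s$ for (NLS), and $E=\M{p,q}_s\times\M{p,q}_{s-1}$ for the other two equations, for which the solution is the pair $(u,\partial_tu)$.

We call an equation \emph{well-posed} in $E$ if for each $R$ there is $T>0$ such that data of norm less than $R$ have solutions in $C([0,T],E)$, unique in an auxiliary Banach space, and depending real analytically on the data. The Duhamel integral is defined as a norm convergent sum of frequency localized pieces (Lemma \ref{iter}). For data that also lie in $\M{p,1}_0$, the solution agrees with that of \cite{BO} as long as both exist. When $q=\infty$, continuity in time is meant in the sense of distributions, as it must be already for the linear flow.

We call the equation \emph{ill-posed} in $E$ if for no $T>0$ is there a $C^m$ map from a neighborhood of $0\in E$ to $L^\infty([0,T],E)$ that gives the classical solution on all sufficiently small multiples of each Schwartz datum.

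\begin{theorem}\label{T1}
Let $d,k\ge1$, $1\le p\le2$ and $1\le q\le\infty$. Then (NLS) is well-posed in $\M{p,q}_s$ if $s\ge0$ and $s>d/q'-1/k$. It is ill-posed if $s<\max\{0,d/q'-1/k\}$.
\end{theorem}

For larger $p$ new obstructions appear. Put
$$\gamma(P)=\max\Big\{0,\ 1-\frac mp-\frac dq,\ 1-\frac Pp\Big\},\qquad \sigma(P)=\frac d{q'}-\frac1k+\frac{\gamma(P)}{2k}.$$
Let $P_-=P_+=4k$ if $d=1$, and $P_-=m(d+2)/2$, $P_+=m(d+1)$ if $d\ge2$.

\begin{theorem}\label{T2}
Let $k\ge2$, $dk\ge4$, $1\le p\le\infty$ and $2\le q\le\infty$. Then (NLS) is well-posed in $\M{p,q}_s$ if $s>\sigma(P_-)$, and ill-posed if $s<\sigma(P_+)$. The two thresholds coincide if $d=1$, if $p=\infty$, or if $p\le\frac m2\max\{q,d+2\}$.
\end{theorem}

For the other two equations we obtain the threshold for all values of the parameters. Put
$$\sigma_W=\begin{cases}
\frac1{q'}-\frac1{2k+1},&d=1,\\[3pt]
\max\big\{\frac3{2q'}-\frac12,\ \frac2{q'}-\frac56\big\},&d=2,\ k=1,\\[3pt]
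\max\big\{\frac{d+1}{2q'}-\frac1{2k},\ \frac d{q'}-\frac1k\big\},&\text{otherwise.}
\end{cases}$$

\begin{theorem}\label{T3}
Let $d,k\ge1$ and $1\le p,q\le\infty$. Then (NLW) and (NLKG) are well-posed in $\M{p,q}_s\times\M{p,q}_{s-1}$ if $s\ge0$ and $s>\sigma_W$. They are ill-posed if $s<\max\{0,\sigma_W\}$.
\end{theorem}

\noindent{\bf Remark 1.} At $s=0$, Theorem \ref{T1} allows $q'>dk$, and for $d\ge2$ Theorem \ref{T3} allows $q'>k(d+1)$. Neither bound can be lowered. For $p=q=2$ the thresholds are the known Sobolev ones \cite{CW,LS,CCT}.

\smallskip
\noindent{\bf Remark 2.} One might expect scaling and Galilean invariance to give the threshold for (NLS) for all $p$. Theorem \ref{T2} disproves this. Under its hypotheses, scaling is the threshold for every $q\ge2$ exactly when $p\le2k+1$, and at $p=\infty$ the threshold is $d/q'-1/(2k)$. The reason is that slowly decaying data can focus many times along the path of one wave packet.

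\smallskip
\noindent{\bf Remark 3.} Our picture for (NLS) with $p>2$ is incomplete. We do not treat $q<2$, $k=1$ or $dk<4$, and for $d\ge2$ Theorem \ref{T2} leaves a gap at large finite $p$. We also do not treat the critical values of $s$, or the exponents $p<1$ and the exponential nonlinearity of \cite{BO}. Our ill-posedness statements do not exclude a flow that is merely continuous.

\section{An iteration scheme and multilinear estimates}

Implicit constants may depend on $d,k,p,q,s$ and on an arbitrarily small $\eps>0$. The letters $L,M,N_j$ denote dyadic numbers $\ge1$, and $w(x)=\jb x^{-K}$ with $K$ as large as we wish. We write $S(t)=e^{it\Delta}$, and fix $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[0,1]$. We use freely Bernstein's inequality $\|\Box_nf\|_{p_2}\lesssim\|\Box_nf\|_{p_1}$ for $p_1\le p_2$. By interpolation we mean the multilinear Riesz--Thorin theorem for mixed norms.

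The first lemma reduces well-posedness to an estimate on free waves. It combines the usual transference argument with Young integration, which was used for dispersive equations by Chouk and Gubinelli \cite{CG}. Time integrals are taken in $L^p$ after applying each $\Box_n$; in our applications the integrands are then continuous.

\begin{lemma}\label{iter}
Let $Y$ be $\M{p,q}_s$ or a product of two copies of it. Let $\cN_L(t):Y^m\to Y$ be linear or antilinear in each argument. Suppose that, for some $C_0,c_0>0$,
\begin{equation}\label{hyp}
\sup_{|t|\le2}\|\cN_L(t)\|\lesssim L^{C_0},\qquad \sup_{\mu\in\R}\Big\|\int\chi(t)e^{i\mu t}\cN_L(t)\,dt\Big\|\lesssim L^{-c_0}.
\end{equation}
Then there is a Banach space $X\subset C([0,1],Y)$ such that, for $\|v_0\|<R$ and $T=T(R)>0$, the equation
$$v(t)=v_0+\sum_L\int_0^t\cN_L(\tau)(v(\tau),\dots,v(\tau))\,d\tau,\qquad0\le t\le T,$$
has a unique solution in $X|_{[0,T]}$, which is real analytic in $v_0$. The same holds if we add a term $\int_0^t\mathcal L(\tau)v(\tau)\,d\tau$ with $\mathcal L(\tau)$ linear and uniformly bounded.
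\end{lemma}

\begin{proof}
Let $I\subset[0,1]$ be an interval. Mollifying $1_I$ at scale $L^{-C_0-c_0}$ gives $h$ with $\|h-1_I\|_1\lesssim L^{-C_0-c_0}$ and $\|\hat h\|_1\lesssim\log2L$. So for some small $\delta>0$,
$$\Big\|\int_Ie^{i\mu t}\cN_L(t)\,dt\Big\|\lesssim\min\{L^{-c_0}\log2L,\ L^{C_0}|I|\}\lesssim(|I|/L)^{2\delta}.$$
Let $g_1,\dots,g_m$ have norm one in $C^{1-\delta}([0,1],Y)$. Divide $I$ into $2^i$ equal intervals and freeze the $g_j$ at the left endpoints. Passing from $i$ to $i+1$ changes the integral by $O(2^i(2^{-i}|I|)^{1+\delta}L^{-2\delta})$, which is summable in $i$. Hence
\begin{equation}\label{young}
\Big\|\int_Ie^{i\mu t}\cN_L(t)(g_1(t),\dots,g_m(t))\,dt\Big\|\lesssim(|I|/L)^{2\delta}.
\end{equation}

Let $X$ be the space of sums $\sum_{l\in\Z}e^{2\pi ilt}g_l(t)$, normed by the infimum of $\sum\|g_l\|_{C^{1-\delta}}$. It is a quotient of a Banach space. Since \eqref{young} is uniform in $\mu$, it holds for $v_1,\dots,v_m$ of norm one in $X$. For such $v_j$ put
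$$W_L(t)=\int_0^{\min(t,T)}\cN_L(\tau)(v_1,\dots,v_m)\,d\tau.$$
By \eqref{young}, both $W_L(t)$ and the Fourier coefficients of $W_L'$ on $[0,1]$ are $O((T/L)^{2\delta})$. Thus $W_L(t)-tW_L(1)$ extends to a periodic function with Lipschitz constant $O(L^{C_0})$ and Fourier coefficients $O((T/L)^{2\delta}\jb l^{-1})$.

Its Fej\'er mean of order $J$ has $X$ norm $O((T/L)^{2\delta}\log J)$. The remainder has supremum $O(L^{C_0}J^{-1/2})$ and Lipschitz constant $O(L^{C_0})$, hence $C^{1-\delta}$ norm $O(L^{C_0}J^{-\delta/2})$. Taking for $J$ a large power of $2L/T$ gives $\|W_L\|_X\lesssim(T/L)^\delta$.

So $\sum_LW_L$ is an $m$-linear map on $X$ of norm $O(T^\delta)$. The linear term has norm $O(T^\delta)$ from $X$ to $C^{1-\delta}$. The contraction principle gives existence and analyticity. The same bounds hold from any initial time, which gives uniqueness.
\end{proof}

On short intervals the solution is the limit of its Picard iterates. This gives the agreement with \cite{BO} stated in the introduction.

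We next split the nonlinearity into unit frequency pieces. Write $[u_1,\dots,u_m]=u_1\bar u_2u_3\cdots u_m$ and $a_j(n)=\|\Box_nf_j\|_p$. For $\mathbf n=(n_1,\dots,n_m)\in(\Z^d)^m$ put $n_0=\sum_{j\ge1}\iota_jn_j$, where $\iota_j=(-1)^{j+1}$. In the \emph{Schr\"odinger case} we set
\begin{gather*}
\cN_{\mathbf n}(t)=S(-t)[S(t)\Box_{n_1}f_1,\dots,S(t)\Box_{n_m}f_m],\\
\Omega=\sum_{j\ge1}\iota_j|n_j|^2-|n_0|^2,\qquad D=1+\max_j|n_j-n_0|.
\end{gather*}
In the \emph{wave case} we fix signs $\varsigma_0,\dots,\varsigma_m$, let $U_j(t)=e^{i\varsigma_jt\jb\nabla}$, and set
\begin{gather*}
\cN_{\mathbf n}(t)=\jb\nabla^{-1}U_0(-t)[U_1(t)\Box_{n_1}f_1,\dots,U_m(t)\Box_{n_m}f_m],\\
\Omega=\varsigma_0\jb{n_0}-\sum_{j\ge1}\varsigma_j\jb{n_j}.
\end{gather*}
In both cases $\cN_{\mathbf n}(t)$ has spectrum within $O(1)$ of $n_0$. We will often relabel the inputs by size. This only permutes the signs, and no upper bound below depends on their order.

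\begin{lemma}\label{unit}
We have $\|\cN_{\mathbf n}(t)\|_p\lesssim\prod a_j(n_j)$ for $|t|\le2$, and
$$\Big\|\int\chi(t)e^{i\mu t}\cN_{\mathbf n}(t)\,dt\Big\|_p\lesssim C_{\mathbf n}\prod_{j=1}^ma_j(n_j).$$
Here $C_{\mathbf n}=\jb{n_0}^{-1}\jb{\Omega-\mu}^{-K}$ in the wave case. In the Schr\"odinger case $C_{\mathbf n}=\jb{(\Omega-\mu)/D}^{-K}$, with an additional factor $D^{-1}$ if $p\le2$.
\end{lemma}

\begin{proof}
The first bound follows from the inequalities of H\"older and Bernstein. The function $\jb\xi-\jb n$ and all its derivatives are bounded on $|\xi-n|\lesssim1$, uniformly in $n$. So in the wave case all time derivatives of $e^{it\Omega}\cN_{\mathbf n}(t)$ are $O(\jb{n_0}^{-1}\prod a_j(n_j))$ in $L^p$, and we integrate by parts.

In the Schr\"odinger case we may assume $n_0=0$, by Galilean invariance. We have
$$S(t)\Box_{n_j}f_j(x)=e^{in_j\cdot x-it|n_j|^2}g_j(t,x-2n_jt),$$
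where $g_j$ and its derivatives are $O(H_j)$, with $H_j=w*|\Box_{n_j}f_j|$. The outer $S(-t)$ acts on bounded frequencies, so by convolution with a Schwartz kernel. Each time derivative of $e^{it\Omega}\cN_{\mathbf n}$ costs $O(D)$. Integrating by parts, we bound the integral pointwise by
$$\jb{(\Omega-\mu)/D}^{-K}\ w*\int_{-2}^2\prod_jH_j(\cdot-2n_jt)\,dt.$$
This gives the claim for general $p$.

Let $p\le2$ and let $D$ be large. There are distinct $a,b,c\ge1$ with $|n_c|\gtrsim D$ and $|n_a-n_b|\gtrsim D$. Indeed, as $\sum\iota_jn_j=0$, the two largest $|n_j|$ are $\gtrsim D$. If every other $n_j$ were within a small multiple of $D$ of both of them, then $\sum\iota_j=1$ would force $|n_0|\gtrsim D$.

A function $H=w*|h|$ is essentially constant at unit scale, so the integral of $H^\rho$ along a line is $O(\|H\|_\rho^\rho)$. For two such functions it follows that
$$\|H(x-2nt)H'(x-2n't)\|_{L^\rho([-2,2]\times\R^d)}\lesssim\jb{n-n'}^{-1/\rho}\|H\|_\rho\|H'\|_\rho.$$
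Test against $h\in L^{p'}$ and put $H_0=w*|h|$. Apply this bound to $H_a,H_b$ with $\rho=p$, and to $H_0,H_c$ with $\rho=p'\ge p$. Estimate the other factors in $L^\infty$. The gain is $D^{-1/p-1/p'}=D^{-1}$.
\end{proof}

We sum these bounds by Schur's test on sublevel sets of $\Omega$, in the spirit of Tao \cite{Ta} and of Correia, Oliveira and Silva \cite{COS}. Let $\|\cdot\|_{[\vartheta]}$ denote the norm of $L^{1/(1-\vartheta)}$ or $\ell^{1/(1-\vartheta)}$. Given a set of tuples and $i\in\{0,1\}$, let $\Sigma_i$ be the supremum over $n_i$ of the sum of $\prod_{j\ge2}a_j(n_j)$ over the tuples with that value of $n_i$. If $\Sigma_i\le C_i\prod_{j\ge2}\|a_j\|_{[\vartheta_i]}$ for $i=0,1$, then interpolation gives
\begin{equation}\label{schur}
\Big\|\sum_{\mathbf n:\,n_0=n}\prod_{j=1}^ma_j(n_j)\Big\|_{\ell^q_n}\le C_0^\theta C_1^{1-\theta}\|a_1\|_{\ell^q}\prod_{j\ge2}\|a_j\|_{[\theta\vartheta_0+(1-\theta)\vartheta_1]}.
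\end{equation}

To estimate $\Sigma_i$ we use a continuous model. Call a real function $\phi$ on $\R^\nu$ \emph{$M$-dispersive} on a set $U$ if $\|\cF^{-1}(\eta e^{it\phi})\|_\infty\lesssim(M/|t|)^{\nu/2}$ for some $\eta$ with $1_U\le\eta\le1$.

\begin{lemma}\label{osc}
Let $\phi$ be $M$-dispersive on $U\subset\R^\nu$, let $\phi_2,\dots,\phi_m$ be real, and let $a_j\ge0$. Let $J$ be the integral of $\prod_{j\ge2}a_j(\xi_j)$ over the set where
$$\xi:=c\pm\xi_2\pm\dots\pm\xi_m\in U,\qquad\Big|\phi(\xi)+\sum_{j\ge2}\phi_j(\xi_j)-\mu\Big|\lesssim L.$$
The following bounds hold uniformly in $c$ and $\mu$.

{\rm(i)} If $0\le\beta\le1$ and $\nu\beta<2$, then $J\lesssim(ML)^{\nu\beta/2}\prod\|a_j\|_{[\beta/2k]}$.

{\rm(ii)} Let $\nu=L=1$ and $k\ge2$. Suppose that $a_j$ is supported in $|\xi_j|\lesssim N_j\le N$, and that $\phi_j$ is $N_j$-dispersive there. Then $J\lesssim N^\eps M^{1/2}\prod N_j^{1/4k}\|a_j\|_{[1/k]}$.
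\end{lemma}

\begin{proof}
Majorize the second condition by a nonnegative function with Fourier support in $[-1/L,1/L]$. This gives $J\lesssim L\int_{|t|\le1/L}|\Lambda(t)|\,dt$, where
$$\Lambda(t)=\int(\eta e^{it\phi})(\xi)\prod_{j\ge2}(e^{it\phi_j}a_j)(\xi_j)\,d\xi_2\cdots d\xi_m.$$
Clearly $|\Lambda(t)|\le\prod\|a_j\|_1$. With $h_j(t)=\cF^{-1}(e^{it\phi_j}a_j)$, Fourier inversion also gives
$$|\Lambda(t)|\lesssim(M/|t|)^{\nu/2}\prod\|h_j(t)\|_{2k}\lesssim(M/|t|)^{\nu/2}\prod\|a_j\|_{[1/2k]}.$$
Interpolating and integrating in $t$ proves (i).

In (ii), the $TT^*$ argument gives $\|h_j\|_{L^8_tL^4_x}\lesssim N_j^{1/8}\|a_j\|_2$. Interpolation with the $L^\infty$ bound yields $\|h_j\|_{L^{4k}_tL^{2k}_x}\lesssim N_j^{1/4k}\|a_j\|_{[1/k]}$. Use this and Cauchy--Schwarz for $N^{-2}\le|t|\le1$. For $|t|\le N^{-2}$ use $|\Lambda(t)|\lesssim N^2\prod\|a_j\|_{[1/k]}$.
\end{proof}

\begin{lemma}\label{count}
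Let $i\in\{0,1\}$. The following bounds hold uniformly in $\mu$, with products over $j\ge2$.

{\rm(a)} In the Schr\"odinger case, for the tuples with $D\lesssim L$ and $|\Omega-\mu|\le L$, and for $0\le\beta<2/d$,
$$\Sigma_i\lesssim L^{d\beta/2+\eps}\prod\|a_j\|_{[\beta/2k]}.$$

{\rm(b)} In the wave case, for the tuples with $\jb{n_{1-i}}\sim M$ and $|\Omega-\mu|\le1$, and for $0\le\beta\le1$ with $(d-1)\beta<2$,
$$\Sigma_i\lesssim M^{(d+1)\beta/2}\prod\|a_j\|_{[\beta/2k]}.$$

{\rm(c)} Restrict the tuples in {\rm(b)} by $\jb{n_j}\sim N_j$ for $0\le j\le m$, where $N_1\ge\dots\ge N_m$ and $M=N_{1-i}$. If $d\ge2$ and $\beta=\min\{k,2/(d-1)\}$, then
$$\Sigma_i\lesssim N_1^\eps M^{(d-1)\beta/2}\prod N_j^{\beta/2k}\|a_j\|_{[\beta/2k]}.$$

{\rm(d)} For the tuples in {\rm(c)}, if $d=2$ and $k=1$, then
$$\Sigma_i\lesssim N_1^{\eps-1}N_i^{-1/2}(MN_2N_3)^{3/2}\|a_2\|_\infty\|a_3\|_\infty.$$
\end{lemma}

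\begin{proof}
Regard $a_j$ as a function of $\xi_j\in\R^d$ that is constant on unit cubes. Replace $n_{1-i}$ by the corresponding $\xi=\pm n_i\pm\xi_2\pm\dots\pm\xi_m$. This changes $\Omega$ by $O(L)$ in (a), and by $O(1)$ in the other parts. So the sums are bounded by integrals of the type $J$.

(a) For $d\ge2$ apply Lemma \ref{osc}(i) with $\phi=\pm|\xi|^2$ and $M=1$. For $d=1$ freeze all the variables but two. Then $\Omega$ is a quadratic polynomial with Hessian determinant $\pm4\pm4\pm4\ne0$. Within a square of side $O(L)$, the set $|\Omega-\mu|\lesssim L$ therefore has area $O(L\log2L)$. This is a bound with two of the $a_j$ in $L^\infty$ and the rest in $L^1$. Interpolating over $k$ disjoint pairs gives the case $\beta=2$, and the case $\beta=0$ is trivial.

(b), (c) By compactness, there is a finite set of unit vectors with the following property: for any $\xi,\xi_2,\dots,\xi_m$, one of them, $e$, satisfies $|e\cdot\xi|\gtrsim|\xi|$ and $|e\cdot\xi_j|\gtrsim|\xi_j|$ for all $j$. After a rotation we may thus assume that $\xi=(\rho,\xi')$ and $\xi_j=(\rho_j,\xi_j')$, with $|\xi'|\lesssim|\rho|$ and $|\xi_j'|\lesssim|\rho_j|$.

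Freeze the $\rho_j$, and hence $\rho$. We have $\jb\xi=\jb\rho\jb{\xi'/\jb\rho}$, and the Hessian of $\jb\cdot$ is nondegenerate. By rescaling and stationary phase, this function of $\xi'\in\R^{d-1}$ is $M$-dispersive on $|\xi'|\lesssim\jb\rho\sim M$. Likewise $\jb{\xi_j}$ is $N_j$-dispersive. We apply Lemma \ref{osc} in the primed variables; for $d=1$ there are none. It remains to integrate the product of $b_j(\rho_j)=\|a_j(\rho_j,\cdot)\|_{[\beta/2k]}$. For $0\le\alpha\le\min\{1,\beta\}$, the inequalities of H\"older and Young give
$$\int_{|\rho|\lesssim M}\prod b_j\lesssim M^\alpha\prod\|b_j\|_{[\alpha/2k]}\lesssim M^\alpha\prod N_j^{(\beta-\alpha)/2k}\|a_j\|_{[\beta/2k]}.$$

The choice $\alpha=\beta$ needs no localization of the $a_j$, and proves (b). The choice $\alpha=0$ proves (c) when $\beta\le1$. (If $(d-1)\beta=2$, use a slightly smaller $\beta$ and H\"older's inequality, at a cost of $N_1^\eps$.) In the remaining case $d=\beta=2$, $k\ge2$, use Lemma \ref{osc}(ii) and $\alpha=1/2$.

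(d) Replace each of the three variable terms $\jb\cdot$ in $\Omega$ by $|\cdot|$, or by $0$ if its frequency is bounded, and insert smooth radial dyadic cutoffs. As in Lemma \ref{osc}, the measure of the set is at most a constant times
$$\int_{-1}^1\Big|\int_{\R^2}e^{in_i\cdot x}(K_MK_{N_2}K_{N_3})(t,x)\,dx\Big|\,dt,$$
where $K_N$ is a half-wave kernel at frequency $N$. It is radial and obeys the standard bound $|K_N|\lesssim N^2\jb{Nr}^{-1/2}\jb{N(r-|t|)}^{-2}$, where $r=|x|$. The angular integral of $e^{in_i\cdot x}$ is $O(\jb{|n_i|r}^{-1/2})$, and $\max\{M,N_2\}\sim N_1$. Integrating first in $t$, we get the bound
$$(MN_2N_3)^{3/2}N_1^{-1}\int_0^\infty r^{-1/2}\jb{|n_i|r}^{-1/2}\jb r^{-2}\,dr.$$
The last integral is $O(N_i^{-1/2}\log2N_i)$.
\end{proof}

The last lemma is used only for Theorem \ref{T2}, whose hypotheses we now assume. Fix $N_1\ge\dots\ge N_m$ and $N_0\lesssim N_1$, and put
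$$M=N_3,\quad\kappa=\min\Big\{M,\frac{N_1}{N_2}\Big\},\quad\ell=\frac M\kappa,\quad G=M^{1/k}\prod_{j\ge4}N_j^{1/2k}\le M.$$
Let $Z_j=\{n\in\Z^d:N_j\le\jb n<2N_j\}$. We partition $Z_2$ into \emph{cubes} by the grid $M(y+[0,1)^d)$, $y\in\Z^d$. We partition $Z_0$ and $Z_1$ into \emph{plates} by the same grid together with the shells $h\ell\le|n|<(h+1)\ell$, $h\in\Z$. A plate has $O(M^d/\kappa)$ points. This is a variant of the strip decomposition of Herr, Tataru and Tzvetkov \cite{HTT}.

\begin{lemma}\label{block}
Let $R_0\subset Z_0$ and $R_1\subset Z_1$ be plates, $R_2$ a cube, and $R_j=Z_j$ for $j\ge3$. Put $u_j=S(t)\sum_{n\in R_j}\Box_nf_j$, $F=[u_1,\dots,u_m]$ and
$$b_n=\Box_n\int\chi(t)e^{i\mu t}S(-t)F(t)\,dt.$$
Then
$$\|b_n\|_{\ell^q(R_0;L^p)}\lesssim M^\eps G^{\gamma(P_-)-2}(MN_3\cdots N_m)^{d\theta}\prod_{j=1}^m\|a_j\|_{\ell^q(R_j)}.$$
\end{lemma}

\begin{proof}
We suppress factors $M^\eps$, put $\Pi=(N_3\cdots N_m)^{d/2}$, and normalize $\|a_j\|_{\ell^2(R_j)}=1$ for the value of $p$ under discussion. We use only that the $n$th piece of $u_j$ has spectrum within $O(1)$ of $n$. So our bounds extend to multilinear maps on the spaces $\ell^2(R_j;L^p)$, and can be interpolated.

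Fix $c\in R_0$ and tile $[-2,2)\times\R^d$ by the cells
$$Q_{l,y}=\{(t,x):l\le Mt<l+1,\ x-2ct\in y+[0,1)^d\}.$$
Let $\|F\|_{(P)}$ be the $\ell^P$ norm of the numbers $\|F\|_{L^1(Q_{l,y})}$.

\emph{Step 1: $p=m$.} Let $r=2+4/d\le m$, and let $f$ have spectrum in a cube of side $N\ge1$. The decoupling theorem of Bourgain and Demeter \cite{BD}, in the form of \cite[Theorem 1.1]{Sc}, together with Galilean invariance, gives $\|S(t)f\|_{L^r([-2,2]\times\R^d)}\lesssim N^\eps\|f\|_{\M{r,2}_0}$. This is the case $a=\rho=r$ of
$$\big\|\|S(t)f\|_{L^\rho(y+[0,1]^d)}\big\|_{L^a_t([-2,2];\ell^a_y)}\lesssim N^{d/2-d/\rho-2/a+\eps}\|f\|_{\M{a,2}_0}.$$
The case $(a,\rho)=(\infty,2)$ follows from local $L^2$ orthogonality. Bernstein's inequality then gives the cases $(r,\infty)$ and $(\infty,\infty)$. By interpolation, the estimate holds for $a=m$ whenever $\alpha:=d/\rho+2/m$ lies in $[2/m,d/2]$.

We apply it to each $u_j$ with $\sum\alpha_j=d+2$, that is, $\sum1/\rho_j=1$, and use H\"older's inequality. Since $dk\ge4$, we may take $\alpha_1=\alpha_2=\alpha_3=(d+2/k)/3$ and $\alpha_j=1/k$ for $j\ge4$. This gives
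\begin{equation}\label{E1}
\|F\|_{(1)}\lesssim\Pi G^{-2}.
\end{equation}
If $d=1$, then $k\ge4$ and $R_1$ lies in an interval of length $\ell$. We may also take $\alpha_1=2/m$, $\alpha_2=\alpha_3=1/2$ and $\alpha_j=2k/(m(k-1))$ for $j\ge4$. This gives
\begin{equation}\label{E1b}
\|F\|_{(1)}\lesssim\kappa^{\frac2m-\frac12}\Pi G^{-2}(M/G)^{\frac{2k+2}{m(k-1)}}\le\kappa^{\frac2m-\frac12}\Pi G^{-2}(M/G)^{\frac12}.
\end{equation}

\emph{Step 2: $p=\infty$.} Let $v,v'$ be free waves with data of $L^2$ norm one and spectra in $\jb\xi\sim N$ and $\jb\xi\lesssim N'\le N$. For $b\ge\max\{2,4/d\}$ we have
\begin{equation}\label{bil}
\iint|v|^2|v'|^b\,dx\,dt\lesssim N^{-1}(N')^{bd/2-1}.
\end{equation}
Indeed, for $N'\ll N$ and $b=2$ this is Bourgain's bilinear estimate \cite{Bo,KV}. For $N'\sim N$ and $b=4/d$ it is the $L^r$ Strichartz estimate. Bernstein's inequality raises $b$.

Cover a cell $Q$ by $O(N_1/M)$ boxes $I\times B$, with $|I|=1/N_1$ and $B$ a unit cube. Let $\eta$ be the indicator of the $M^\eps$-neighborhood of $B$, convolved with a Schwartz function of integral one and bounded spectrum. Fix $t_0\in I$. Each $u_j$ has $O(M^d)$ unit frequency pieces. On each piece, for $t\in I$, the kernel of $S(t-t_0)$ is $O(w)$. Hence $u_j=S(t-t_0)(\eta u_j(t_0))+O(M^{-K})$ on $I\times B$. By orthogonality, $\|\eta u_j(t_0)\|_2\lesssim M^{d\eps/2}$.

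On each box we now use H\"older's inequality and \eqref{bil}, with $b=k$ for $u_3$ and $b=2k$ for $u_4,\dots,u_m$. Summing over the boxes gives
$$\int_Q|u_a|^2\prod_{j\ge3}|u_j|\lesssim\frac{N_1}{N_a}\,\frac\Pi{MG},\qquad a=1,2.$$
The left side is also $O(\Pi/M)$, by local orthogonality for $u_a$ and $L^\infty$ bounds for the other factors. As $G\le M$, for $a=2$ we may replace $N_1/N_2$ by $\kappa$. By Cauchy--Schwarz,
\begin{equation}\label{E2}
\|F\|_{(\infty)}\lesssim\kappa^{1/2}\,\Pi G^{-2}(G/M).
\end{equation}

\emph{Step 3: summation along lines.} Define $z_*$ by $d/z_*=1-m/P_-$. Thus $z_*=d+2$ if $d\ge2$, and $z_*=4k/(2k-1)$ if $d=1$. We claim that
\begin{equation}\label{xray}
\|b_n\|_{\ell^z(R_0;L^p)}\lesssim M^{1-m/p}\|F\|_{(p/m)}
\end{equation}
for $(p,z)=(m,\infty)$, $(\infty,\infty)$ and $(P_-,z_*)$. We have
$$|b_n(x)|\lesssim\int_{-2}^2(w*|F(t)|)(x+2nt)\,dt.$$
So $\|b_n\|_1\lesssim\|F\|_{(1)}$ and $\|b_n\|_\infty\lesssim M\|F\|_{(\infty)}$, which gives the first two cases.

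For the third, let $H(\tau,x)=\sum_{l,y}\|F\|_{L^1(Q_{l,y})}\jb{(\tau-l,x-y)}^{-K}$. Then $\|H\|_P\lesssim\|F\|_{(P)}$, and
$$|b_n(x)|\lesssim\int_{|\tau|\le3M}H(\tau,x+v\tau)\,d\tau\qquad\text{if }\Big|v-\frac{2(n-c)}M\Big|\le\frac1M.$$
These slopes $v$ are bounded. The X-ray transform in $\R^{d+1}$ maps $L^{(d+2)/2}$ to $L^{d+2}$ of the space of lines \cite{Dr,Ch}. Averaging over $v$, we get
$$\|b_n\|_{\ell^{d+2}L^{d+2}}\lesssim M^{d/(d+2)}\|F\|_{((d+2)/2)}.$$
With Bernstein's inequality this settles $d\ge2$.

For $d=1$ we use C\'ordoba's theorem \cite{Co} that the planar Kakeya maximal operator of eccentricity $M$ has $L^2$ norm $O(M^\eps)$. It gives $\|b_n\|_{\ell^2L^\infty}\lesssim M^{1/2}\|F\|_{(2)}$. Interpolation with $\|b_n\|_{\ell^\infty L^1}\lesssim\|F\|_{(1)}$ yields \eqref{xray}, even with $L^{2k}$ in place of $L^{4k}$.

\emph{Step 4: conclusion.} Put $g=1-m/p-d/z$. At the three points of Step 3 we have
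\begin{equation}\label{tri}
\|b_n\|_{\ell^z(R_0;L^p)}\lesssim M^{d/z}\kappa^{1/2-1/z}\,\Pi G^{g-2}.
\end{equation}
At the first two this follows from \eqref{xray}, \eqref{E1} and \eqref{E2}. At the third, we bound $\|F\|_{(p/m)}$ by interpolating \eqref{E2} with \eqref{E1} if $d\ge2$, and with \eqref{E1b} if $d=1$. In both cases the power of $\kappa$ is exactly $1/2-1/z_*$. The power of $G/M\le1$ is nonnegative; for $d=1$ this uses $m/4k\le2/3$.

By interpolation, \eqref{tri} holds when $(1/p,1/z)$ lies in the triangle spanned by the three points. If $p\ge m$, take the smallest $z\ge q$ for which this is so. Then either $z=q$, or the point lies on one of the two edges on which $g=0$ and $g=1-P_-/p$. In each case $g\le\gamma(P_-)$. If $p<m$, the $L^1$ bound for $b_n$ and Bernstein's inequality give \eqref{tri} with $z=\infty$ and $g=0$.

Finally we pass to $\ell^q$ norms by H\"older's inequality. The plates $R_0$ and $R_1$ together cost $(M^d/\kappa)^{1/2-1/z}$. The sets $R_2,\dots,R_m$ cost $(MN_3\cdots N_m)^{d(1/2-1/q)}$. This proves the lemma.
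\end{proof}

\section{Proofs of the main results}

\subsection{The nonlinear Schr\"odinger equation for $p\le2$: Proof of Theorem \ref{T1}}\label{S1}

The function $v=S(-t)u$ solves $v'=i\lambda\sum_{\mathbf n}\cN_{\mathbf n}(t)$, with all $f_j=v$. Let $\cN_L$ be the sum over the tuples with $L\le D<2L$. We check \eqref{hyp}. Relabel so that $|n_1|$ is the largest input frequency; then $\jb{n_0}^s\lesssim\jb{n_1}^s$. A given $n_0$ or $n_1$ belongs to $O(L^{dm})$ tuples, so the first bound in \eqref{hyp} holds.

Choose $0<\beta<2/d$ with $s>d(\theta-\beta/2k)$. As $s\ge0$, we have $\|a_j\|_{[\beta/2k]}\lesssim\|f_j\|_{\M{p,q}_s}$. Split the values of $\Omega$ into intervals of length $L$. Lemma \ref{unit}, Lemma \ref{count}(a) and \eqref{schur} bound the second norm in \eqref{hyp} by $L^{-1+d\beta/2+\eps}$. This is a negative power of $L$, and Lemma \ref{iter} gives well-posedness.

We prove ill-posedness for every $p\in[1,\infty]$. As usual (see \cite{BT}), we test the first nonlinear iterate
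$$\cA_t(f_1,\dots,f_m)=\int_0^tS(-\tau)[S(\tau)f_1,\dots,S(\tau)f_m]\,d\tau.$$
Suppose that a $C^m$ solution map exists. We may assume that $T$ is small. The $m$th derivative at $0$ in a Schwartz direction $f$ is $m!\,i\lambda S(t)\cA_t(f,\dots,f)$. Take $f=\sum z_jf_j$ with $|z_j|=1$, and extract the coefficient of $z_1\bar z_2\cdots z_m$. This gives
\begin{equation}\label{nec}
\|\cA_t(f_1,\dots,f_m)\|_{\M{p,q}_s}\lesssim\prod_j\|f_j\|_{\M{p,q}_s},\qquad0\le t\le T.
\end{equation}

Let $N$ be large. Let $B\subset\{|\xi|\le N/2\}$ be a box centered at $0$, with volume $V$ and sides at least $10d$. Take $\hat f_j=1_{c_j+B}*\psi$ and put $c_0=\sum\iota_jc_j$. If $|c_j|\in[N,2N]$, then $\|f_j\|_{\M{p,q}_s}\lesssim N^sV^{1/q}$. The function $\cF\cA_t$ is an integral of $e^{-i\tau\Omega}\prod\hat f_j$, where $\Omega$ is now evaluated at real frequencies. If $t|\Omega|\le1$ on the relevant supports, taking real parts gives
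\begin{equation}\label{box}
\|\Box_n\cA_t\|_p\gtrsim\operatorname{Re}\,\Box_n\cA_t(0)\gtrsim tV^{m-1},\qquad n\in c_0+\tfrac12B.
\end{equation}

With all $c_j=Ne_1$, \eqref{nec} therefore forces $tV^{2k\theta}\lesssim N^{2ks}$. A fixed cube $B$ allows $t\sim1$, and gives $s\ge0$. A cube of side comparable to $N$ allows $t\sim N^{-2}$, and gives $s\ge d\theta-1/k$. \qed

\subsection{The nonlinear Schr\"odinger equation for $q\ge2$: Proof of Theorem \ref{T2}}

Let $s>\sigma:=\sigma(P_-)$, and note that $\sigma\ge d/2-1/k\ge1/k$. Decompose dyadically and relabel so that $N_1\ge\dots\ge N_m$. Let $\cN_L$ collect the terms with $N_2=L$. Young's inequality gives the first bound in \eqref{hyp}.

For the second, fix $N_0,\dots,N_m$. Call a triple $(R_0,R_1,R_2)$ \emph{resonant} if some tuple contributing to it has $|\Omega-\mu|\le N_2^\eps N_1$. Since $D\lesssim N_1$, Lemma \ref{unit} and Young's inequality show that the other triples contribute $O(N_2^{-K})$ to the unweighted norm.

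Recall that $N_1\ell\ge N_2M$. So for a resonant triple and any points $c_j\in R_j$,
\begin{gather*}
c_0=\iota_1c_1+\iota_2c_2+O(M),\\
\iota_1|c_1|^2+\iota_2|c_2|^2-|c_0|^2=\mu+O(N_2^\eps N_1\ell).
\end{gather*}
Fix $i\in\{0,1\}$ and $R_i$. Then $R_2$ determines $R_{1-i}$ up to $O(N_2^\eps)$ choices. If $N_0\sim N_1$, this follows from the two relations. Otherwise $N_2\sim N_1$ and $\ell\sim M$, and the first relation suffices.

Next we count the cubes $R_2$. Eliminating $c_{1-i}$, we see that the grid cube containing $R_2$ lies in a set
$$\big\{|\xi|\lesssim N_2:\ \big|a|\xi|^2\pm2c_i\cdot\xi-\mu'\big|\lesssim N_2^\eps N_1M\big\},\qquad a\in\{0,\pm2\}.$$
If $\max\{|a'|,|b'|\}=1$, the set where $|\xi|\lesssim1$ and $\big|a'|\xi|^2+b'\cdot\xi-\mu''\big|\le\delta$ has measure $O(\delta^{\min(1,d/2)})$. We rescale by $N_2$ and use $\jb{c_i}\gtrsim N_0$. The number of cubes is thus at most a constant times
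$$\Big(\frac{N_2}M\Big)^d\min\Big\{1,\frac{N_2^\eps N_1M}{N_0N_2}\Big\}^{\min(1,d/2)}.$$
(When $N_0\sim1$ this is the trivial bound.)

Our hypotheses give $\theta\min(1,d/2)\ge1/k$. We sum Lemma \ref{block} over the resonant triples, by Schur's test in $(R_0,R_1)$ and H\"older's inequality in $R_2$. The unweighted norm is at most a constant times
$$N_2^{3\eps}\Big(\frac{N_1M}{N_0N_2}\Big)^{1/k}G^{\gamma(P_-)-2}\prod_{j\ge2}N_j^{d\theta}\le N_2^{3\eps}\Big(\frac{N_1}{N_0}\Big)^{1/k}\prod_{j\ge2}N_j^\sigma,$$
where we used $G^{2k}=(M/N_2)N_2\cdots N_m$. With the weights, the bound becomes
$$N_2^{3\eps}(N_0/N_1)^{s-1/k}\prod_{j\ge2}N_j^{\sigma-s}.$$
We sum over $N_3,\dots,N_m$, and by Schur's test over $N_0\lesssim N_1$. This proves \eqref{hyp}, and well-posedness follows.

For ill-posedness, assume \eqref{nec}. By Section \ref{S1}, $s\ge d\theta-1/k>0$. We use random signs to remove cross terms. Let $\zeta_{j,l}$, $j<m$, be independent random signs, and put $\zeta_{m,l}=\prod_{j<m}\zeta_{j,l}$. Then
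\begin{equation}\label{rand}
\mathbb E\,\cA_t\Big(\sum_l\zeta_{1,l}f_{1,l},\dots,\sum_l\zeta_{m,l}f_{m,l}\Big)=\sum_l\cA_t(f_{1,l},\dots,f_{m,l}).
\end{equation}

Let $(v_1,\dots,v_m)=(-1,1,3,5,4,1,\dots,1)$, so that $\sum\iota_jv_j=\sum\iota_jv_j^2=0$. Let $\hat\varphi_j\ge0$ be a smooth bump with small support, positive at $v_je_1$. The function $\Phi=[S(t)\varphi_1,\dots,S(t)\varphi_m]$ is Schwartz on $\R^{1+d}$, because its first two factors have disjoint sets of velocities. Moreover $\iint\Phi>0$. Indeed, this is the integral of $\prod\hat\varphi_j$ against a positive density on the manifold $\sum\iota_j\xi_j=0$, $\sum\iota_j|\xi_j|^2=0$, which is smooth near $(v_je_1)_j$.

Write $\varphi^N=N^d\varphi(N\cdot)$, and put
$$g_j=\sum_{TN/3\le l\le2TN/3}\zeta_{j,l}\,S(-l/N)\varphi_j^N.$$
Then $\Box_ng_j$ vanishes unless $|n|\sim N$, and its $l$th term is $O(w(x+2nl/N))$. Hence $\|\Box_ng_j\|_p\lesssim N^{1/p}$. By rescaling, the $l$th term in \eqref{rand} contributes
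$$N^{2kd-2}\Big((2\pi)^{-d}\int\psi(\xi)e^{il|\xi|^2/N}d\xi\iint\Phi+O(N^{-1})\Big)$$
to $\Box_0\cA_T(0)$. As $T$ is small, the real parts add up. So for some choice of signs, $|\Box_0\cA_T(g_1,\dots,g_m)(0)|\gtrsim N^{2kd-1}$.

Multiplying all inputs by $e^{in\cdot x}$ multiplies $\cA_T$ by $e^{in\cdot x}$. Taking $|n|\sim N$ in \eqref{nec} gives $N^{s+2kd-1}\lesssim N^{m(s+d/q+1/p)}$, that is,
$$2ks\ge2kd\theta-2+(1-m/p-d/q).$$

Next take $f_j=\sum_{N\le|n|\le2N}e^{in\cdot x}g_j(x-y_n)$, with the points $y_n$ sufficiently far apart. All unit frequency pieces of $f_j$ have $L^p$ norm $O(N^{(d+1)/p})$. Also $|\Box_n\cA_T(y_n)|\gtrsim N^{2kd-1}$ for each of these $n$. Now \eqref{nec} gives
$$2ks\ge2kd\theta-2+(1-m(d+1)/p).$$

Finally let $d=1$. Take $\hat f_1=\psi(\cdot-N^2)$ and
$$f_j=\sum_{0\le l\le TN^2/2}\zeta_{j,l}\,S(-l/N^2)\varphi_1^N(\cdot-2l),\qquad j\ge2,$$
with the random signs constructed for these $2k$ arguments only. As before, $\|\Box_nf_j\|_p\lesssim N^{2/p}$. Since $|S(t)f_1|\gtrsim1$ near $x=2N^2t$,
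$$\mathbb E\jb{\cA_T,f_1}=\sum_l\int_0^T\!\!\int|S(t)f_1|^2\,|S(t-l/N^2)\varphi_1^N(x-2l)|^{2k}\,dx\,dt\gtrsim N^2N^{2k-3}.$$
The pairing $\jb{\cA_T,f_1}$ equals $\Box_{N^2}\cA_T(0)$. So \eqref{nec} gives $N^{2k-1}\lesssim N^{2k(s+1/q+2/p)}$, that is, $2ks\ge2k\theta-2+(1-4k/p)$.

Altogether $s\ge\sigma(P_+)$. It remains to compare the thresholds for $d\ge2$. If $p=\infty$, then $\gamma(P_\pm)=1$. If $p\le P_-$, then $1-P_\pm/p\le0$. If $p\le mq/2$, then $1-P_\pm/p\le1-m/p-d/q$. In each case $\gamma(P_-)=\gamma(P_+)$. \qed

\subsection{The nonlinear wave and Klein--Gordon equations: Proof of Theorem \ref{T3}}

Write either equation as $\partial_t^2u+\jb\nabla^2u=h$. Here $h=-\lambda|u|^{2k}u$ for (NLKG), and $h=u-\lambda|u|^{2k}u$ for (NLW). Put $v_\pm=\frac12e^{\mp it\jb\nabla}(u\mp i\jb\nabla^{-1}\partial_tu)$. Then
$$u=e^{it\jb\nabla}v_++e^{-it\jb\nabla}v_-,\qquad v_\pm'=\mp\tfrac i2e^{\mp it\jb\nabla}\jb\nabla^{-1}h.$$
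Lemma \ref{iter} allows the linear term. So it suffices to verify \eqref{hyp} in the wave case, for each choice of signs. By Lemma \ref{unit} we need only consider the tuples with $|\Omega-\mu|\le1$, uniformly in $\mu$.

\emph{The case $s=0$.} Let $\theta\le\theta_1:=\min\{1/m,1/(k(d+1))\}$, and consider the tuples with $\jb{n_0}\sim N_0$. The number $\beta=2k\theta/(1-\theta)$ satisfies $\beta\le\min\{1,2/d\}$. In \eqref{schur} we use the trivial bound $\Sigma_0\le\prod\|a_j\|_{[0]}$, and Lemma \ref{count}(b) for $\Sigma_1$. This gives
\begin{equation}\label{low}
\Big\|\sum_{\mathbf n:\,n_0=n}\prod_{j=1}^ma_j(n_j)\Big\|_{\ell^q_n}\lesssim N_0^{k(d+1)\theta}\prod_{j=1}^m\|a_j\|_{\ell^q}.
\end{equation}
If $\sigma_W<0$, then $\theta<\theta_1$. Let $\cN_L$ collect the tuples with $N_0=L$. Young's inequality gives the first bound in \eqref{hyp}, since $m\theta\le1$. By \eqref{low}, the second holds with $c_0=1-k(d+1)\theta>0$.

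\emph{The case $s>s_0:=\max\{0,\sigma_W\}$.} Restrict to $\jb{n_j}\sim N_j$, with $N_1\ge\dots\ge N_m$. Let $\Gamma$ be the best constant in the $\ell^q$ estimate \eqref{low} for these tuples. We claim that
\begin{equation}\label{claim}
\Gamma\lesssim N_1^\eps N_0^{1-s_0}(N_1\cdots N_m)^{s_0}.
\end{equation}
The function $s_0$ is piecewise affine in $\theta$. By interpolation it suffices to check the ends of its pieces. For $0\le\theta\le\theta_1$ we have $s_0=0$, and \eqref{low} applies. The remaining ends are as follows, with factors $N_1^\eps$ omitted.

If $d=1$, only $\theta=1$ remains. There $\Gamma\lesssim N_2\cdots N_m\le(N_1\cdots N_m)^{1-1/m}$.

If $d\ge2$ and $(d,k)\ne(2,1)$, it suffices to treat $\theta\ge1/(k(d-1))$, where $s_0=d\theta-1/k\ge\theta$. Lemma \ref{count}(c), with $\beta=2/(d-1)$, and H\"older's inequality give $\Sigma_i\lesssim N_{1-i}\prod_{j\ge2}N_j^{s_0}\|a_j\|_{\ell^q}$. Hence
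$$\Gamma\lesssim N_1^\theta N_0^{1-\theta}(N_2\cdots N_m)^{s_0}.$$
This implies \eqref{claim}, because $N_0\lesssim N_1$.

If $(d,k)=(2,1)$, the remaining ends are $(\theta,s_0)=(\frac23,\frac12)$ and $(1,\frac76)$. At the first we use \eqref{schur}, with Lemma \ref{count}(c) for $\Sigma_0$ and Lemma \ref{count}(d) for $\Sigma_1$. Here $\vartheta_0=\frac12$ and $\vartheta_1=1$, and we get
$$\Gamma\lesssim(N_1N_2N_3)^{1/3}(N_0N_2N_3/N_1)^{1/2}\le(N_0N_1N_2N_3)^{1/2}.$$
At the second, Lemma \ref{count}(d) gives
$$\Gamma\lesssim N_0^{-1/2}N_1^{-1}(N_1N_2N_3)^{3/2}\le N_0^{-1/6}(N_1N_2N_3)^{7/6}.$$
This proves \eqref{claim}.

The weighted norm of the dyadic block is at most a constant times $N_0^{s-1}(N_1\cdots N_m)^{-s}\Gamma$. By \eqref{claim} this is $O(N_1^\eps N_2^{s_0-s})$. It is also $O(N_1^{-1}N_2^{dm+1})$, since $\Gamma\lesssim N_2^{dm}$ by Young's inequality and $N_1\lesssim N_0N_2$. For small $\eps$, a suitable geometric mean of the two bounds is a negative power of $N_1$. There are $O(\log^m2N_1)$ blocks with a given $N_1$. So \eqref{hyp} holds when $\cN_L$ collects the tuples with $N_1=L$, and well-posedness follows.

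\emph{Ill-posedness.} Let $\omega=|\nabla|$ for (NLW) and $\omega=\jb\nabla$ for (NLKG). Define $\cA_t$ and $\Omega$ as in Section \ref{S1}, but for the group $e^{it\omega}$. Take data $(f,i\omega f)$ with $\hat f$ vanishing near $0$. Apply $e^{-it\omega}(\partial_t+i\omega)$ to the $m$th derivative of the solution map. As before, a $C^m$ solution map implies
$$\big\|\jb n^{s-1}\|\Box_n\cA_t(f_1,\dots,f_m)\|_p\big\|_{\ell^q(|n|_\infty\ge2)}\lesssim\prod_j\|f_j\|_{\M{p,q}_s},\qquad0\le t\le T.$$
We test this with \eqref{box}.

First let $B$ be a fixed cube, $c_1=c_2=Ne_1$, and $c_j=100d\,e_1$ for $j\ge3$. Then $\Omega=O(1)$, and we get $1\lesssim N^{2s}$. So $s\ge0$.

With all $c_j=Ne_1$ we get $tN^{-1}V^{2k\theta}\lesssim N^{2ks}$. A cube of side comparable to $N$ allows $t\sim1/N$, and gives $s\ge d\theta-1/k$. Now let $B$ be a Knapp box, with sides comparable to $N\times N^{1/2}\times\dots\times N^{1/2}$. On $c_j+B$ the symbol of $\omega$ is $\xi\cdot e_1+O(1)$. Thus $t\sim1$ is allowed, and $s\ge(d+1)\theta/2-1/(2k)$.

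Keep the Knapp box, but move $c_2$ to $2Ne_1$, so that $c_0=0$. For bounded output frequencies we still have $\Omega=O(1)$. Hence, for a small fixed $t$,
$$\operatorname{Re}\,\Box_{2e_1}\cA_t(0)\gtrsim V^{m-1}.$$
If $d=1$, then $V\sim N$, and this gives $s\ge\theta-1/m$.

If $(d,k)=(2,1)$, rotate the last example through about $N^{1/2}$ angles that are $N^{-1/2}$-separated, and combine the copies by \eqref{rand}. Each copy contributes $\gtrsim V^2\sim N^3$ to $\operatorname{Re}\,\Box_{2e_1}\cA_t(0)$. The rotated boxes have bounded overlap, so the data have norm $O(N^{s+2/q})$. Therefore $N^{7/2}\lesssim N^{3(s+2/q)}$, which is $s\ge2\theta-5/6$.

In every case $s\ge\max\{0,\sigma_W\}$. \qed

\begin{thebibliography}{99}

\bibitem{BT} I. Bejenaru and T. Tao, \emph{Sharp well-posedness and ill-posedness results for a quadratic non-linear Schr\"odinger equation}, J. Funct. Anal. 233 (2006).

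\bibitem{BGOR} \'A. B\'enyi, K. Gr\"ochenig, K. A. Okoudjou and L. G. Rogers, \emph{Unimodular Fourier multipliers for modulation spaces}, J. Funct. Anal. 246 (2007).

\bibitem{BO} \'A. B\'enyi and K. A. Okoudjou, \emph{Local well-posedness of nonlinear dispersive equations on modulation spaces}, Bull. Lond. Math. Soc. 41 (2009); arXiv:0704.0833.

\bibitem{BC} D. G. Bhimani and R. Carles, \emph{Norm inflation for nonlinear Schr\"odinger equations in Fourier--Lebesgue and modulation spaces of negative regularity}, J. Fourier Anal. Appl. 26 (2020).

\bibitem{Bo} J. Bourgain, \emph{Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity}, Int. Math. Res. Not. (1998).

\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. 182 (2015).

\bibitem{CW} T. Cazenave and F. B. Weissler, \emph{The Cauchy problem for the critical nonlinear Schr\"odinger equation in $H^s$}, Nonlinear Anal. 14 (1990).

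\bibitem{CHKP} L. Chaichenets, D. Hundertmark, P. C. Kunstmann and N. Pattakos, \emph{Local well-posedness for the nonlinear Schr\"odinger equation in the intersection of modulation spaces $M^s_{p,q}(\R^d)\cap M_{\infty,1}(\R^d)$}, arXiv:1610.08298.

\bibitem{CG} K. Chouk and M. Gubinelli, \emph{Nonlinear PDEs with modulated dispersion I: Nonlinear Schr\"odinger equations}, Comm. Partial Differential Equations 40 (2015).

\bibitem{Ch} M. Christ, \emph{Estimates for the $k$-plane transform}, Indiana Univ. Math. J. 33 (1984).

\bibitem{CCT} M. Christ, J. Colliander and T. Tao, \emph{Ill-posedness for nonlinear Schr\"odinger and wave equations}, arXiv:math/0311048.

\bibitem{CN} E. Cordero and F. Nicola, \emph{Remarks on Fourier multipliers and applications to the wave equation}, J. Math. Anal. Appl. 353 (2009); arXiv:0802.2801.

\bibitem{Co} A. C\'ordoba, \emph{The Kakeya maximal function and the spherical summation multipliers}, Amer. J. Math. 99 (1977).

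\bibitem{COS} S. Correia, F. Oliveira and J. D. Silva, \emph{Sharp local well-posedness and nonlinear smoothing for dispersive equations through frequency-restricted estimates}, arXiv:2302.03575.

\bibitem{Dr} S. W. Drury, \emph{$L^p$ estimates for the X-ray transform}, Illinois J. Math. 27 (1983).

\bibitem{Fe} H. G. Feichtinger, \emph{Modulation spaces on locally compact abelian groups}, Technical report, University of Vienna, 1983.

\bibitem{Gu} S. Guo, \emph{On the 1D cubic nonlinear Schr\"odinger equation in an almost critical space}, J. Fourier Anal. Appl. 23 (2017).

\bibitem{HTT} S. Herr, D. Tataru and N. Tzvetkov, \emph{Global well-posedness of the energy-critical nonlinear Schr\"odinger equation with small initial data in $H^1(\mathbb T^3)$}, Duke Math. J. 159 (2011).

\bibitem{HFC} Q. Huang, D. Fan and J. Chen, \emph{Critical exponent for evolution equations in modulation spaces}, arXiv:1411.3115.

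\bibitem{KV} R. Killip and M. Vi\c san, \emph{Nonlinear Schr\"odinger equations at critical regularity}, in Evolution Equations, Clay Math. Proc. 17, 2013.

\bibitem{Kl} F. Klaus, \emph{Wellposedness of NLS in modulation spaces}, arXiv:2204.04957.

\bibitem{Kl2} F. Klaus, \emph{Global well-posedness of defocusing cubic NLS in $M^{\infty,1}(\R)$}, arXiv:2609.29147.

\bibitem{LS} H. Lindblad and C. D. Sogge, \emph{On existence and scattering with minimal regularity for semilinear wave equations}, J. Funct. Anal. 130 (1995).

\bibitem{Sc} R. Schippa, \emph{On smoothing estimates in modulation spaces and the nonlinear Schr\"odinger equation with slowly decaying initial data}, J. Funct. Anal. 282 (2022); arXiv:2105.02155.

\bibitem{Ta} T. Tao, \emph{Multilinear weighted convolution of $L^2$ functions, and applications to nonlinear dispersive equations}, Amer. J. Math. 123 (2001).

\bibitem{WZG} B. Wang, L. Zhao and B. Guo, \emph{Isometric decomposition operators, function spaces $E^\lambda_{p,q}$ and applications to nonlinear evolution equations}, J. Funct. Anal. 233 (2006).

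\end{thebibliography}

\end{document}
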